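# A short proof that SCAN eliminates second-order quantifiers from path clauses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt and Yin showed that the SCAN algorithm solves second-order quantifier elimination for basic path clauses with inequality constraints and fixed constant positions. We give a short, self-contained proof. Closure under inference follows from one observation about a substitution, and finiteness of the search space follows from one induction. Fixed constant positions are not needed, so the result covers all of basic path logic. We also shorten the proof of their theorem on constant Skolemisation.

## 1. Known results and what is new

Second-order quantifier elimination asks for a first-order equivalent of $\exists\bar X\,N$, where $N$ is a finite clause set and $\bar X$ is a list of predicates. The SCAN algorithm of Gabbay and Ohlbach [2] searches for one by constraint resolution; see [1] for a recent account. It need not terminate.

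Basic path logic, $BPL$, consists of the function-free clauses in which all occurrences of a variable have the same prefix [4, 5]. Schmidt [7] proved that resolution with condensing terminates on $BPL$. Constraint resolution leads out of $BPL$, so Schmidt and Yin [8] introduced a class $BPL^{\not\approx}_{fcp}$. Their main theorem is that SCAN decides second-order quantifier elimination for this class.

Their proof, the only one I know, has two parts.

- **Closure.** They treat resolution, factoring, constraint elimination and condensation separately. Constraints are eliminated one binding at a time, and a nested case analysis shows that each binding preserves the class.
- **Finiteness.** They bound the size of condensed clauses by transferring a bound on the number of variables from the theory of $BPL$ [7].

Lemmas 1 and 2 below replace these two parts, including the imported bound. Lemma 1 handles both inference rules and all bindings at once. Lemma 2 counts clauses up to mutual subsumption, without bounding their size. Its key point is that the class stays closed when a variable is replaced by a constant. The induction itself is the familiar one behind the finiteness of cores of bounded tree-depth [3].

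The proof applies to a larger class than that of [8] and gives an explicit bound. It uses no result from [7] or [8]. For completeness, Lemma 3 proves that the output is correct, which [8] quotes from the literature. Section 5 treats the companion results of [8].

## 2. Definitions and statement

Signatures are finite and contain only predicates and constants. A *clause* is a finite set of literals $(\neg)P(\bar u)$ and *constraints* $s\not\approx t$. It is read as a universally closed disjunction.

To *normalise* a clause, repeatedly delete constraints $t\not\approx t$, and remove any constraint between a variable $x$ and a term $t$ by substituting $t$ for $x$. This preserves logical equivalence and leaves only constraints between distinct constants. As in [8], all clauses are kept normalised.

### Path clauses

The *shadow* $\bar u^\circ$ of a tuple $\bar u$ is obtained by replacing every constant with one fixed constant $*$. A normalised clause is a **path clause** if it satisfies:

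> **(P)** For each variable $x$ there is a tuple $p(x)$ such that, wherever $x$ occurs in an argument tuple, the entries before it have shadow $p(x)$.

In particular, each variable occurs at only one argument position. For example, $P(a,y)\lor Q(b,y)\lor a\not\approx b$ is a path clause, but $P(a,y)\lor Q(x,y)$ is not. Subclauses of path clauses are path clauses.

Condition (P) restates conditions L1 and L2 of [8]. Their class $BPL^{\not\approx}_{fcp}$ also requires that each constant have a fixed position (L3) and that constraints relate terms of the same position (L4). Thus the path clauses include both their normalised clauses and all of $BPL$.

### SCAN

There are two inference rules, for $X$ in $\bar X$:

$$
\frac{C\lor X(\bar u)\qquad D\lor\neg X(\bar v)}{C\lor D\lor \bar u\not\approx\bar v}\ \text{(resolution)}
\qquad
\frac{C\lor(\neg)X(\bar u)\lor(\neg)X(\bar v)}{C\lor(\neg)X(\bar u)\lor\bar u\not\approx\bar v}\ \text{(factoring)}
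$$

Here $\bar u\not\approx\bar v$ means $\bigvee_i u_i\not\approx v_i$. The premises of resolution are distinct clauses, renamed apart. Conclusions are normalised.

A clause $C$ *subsumes* $D$ if $C\theta\subseteq D$ for some substitution $\theta$. Write $C\sim D$ if each subsumes the other. A clause is *redundant* in a set $S$ if it contains complementary literals or is subsumed by a member of $S$.

A *run* starts with $S=N$ and takes steps of three kinds.

- **Add** a non-redundant clause derived from $S$ by one or more inferences. Allowing several inferences lets a factor be used even when its parent subsumes it.
- **Simplify:** delete a clause that is redundant in the rest of $S$, or replace a clause by a proper subclause that it subsumes (condensation).
- **Purge:** delete one or more clauses containing $\bar X$ by SCAN's purity rules. The main rule deletes a clause when no non-redundant inference remains upon a chosen $\bar X$-literal in it. Our termination argument does not use the side conditions of these rules.

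A *factor* of a clause is the result of zero or more factoring inferences. Call $S$ *saturated* if all factors of its clauses, and all resolvents of such factors, are redundant in $S$. Each factoring removes an $\bar X$-literal, so this is a finite test. If it fails, an addition is possible. If it succeeds, every clause containing $\bar X$ is ready to be purged.

**Theorem 1.** *Let $N$ be a finite set of path clauses. There is a number $F$, computable from the signature of $N$, such that:*

**(a)** *All clauses in runs from $N$ are path clauses, and they fall into at most $F$ classes under $\sim$.*

**(b)** *Every purge-free stretch of a run is finite and makes at most $F$ additions. A run is finite unless it purges clauses of the same class infinitely often.*

**(c)** *Add and simplify in any order until the set is saturated, and then purge all clauses containing $\bar X$. This run halts, and its result $M$ satisfies $M\equiv\exists\bar X\,N$.*

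Section 4 shows that neither the exception in (b) nor the normalisation of the input can be dropped, even for the class of [8].

## 3. Proof

**Lemma 1 (closure).** *An inference from path clauses yields a path clause.*

*Proof.* Let $E$ be the premise, or the union of the two variable-disjoint premises. Then $E$ satisfies (P). Let $\bar u,\bar v$ be the two argument tuples in the rule.

Each variable has only one position, so the constraints $u_i\not\approx v_i$ for different $i$ share no variable. Normalisation therefore applies a substitution $\sigma$ that, for each $i$, replaces a variable among $u_i,v_i$ (if there is one) by the other term, and changes nothing else. Hence

$$(\bar u\sigma)^\circ=(\bar v\sigma)^\circ. \tag{1}$$

The conclusion consists of literals of $E\sigma$ and constraints between distinct constants. So it suffices to check (P) for $E\sigma$.

Two occurrences of a variable in $E\sigma$ come from occurrences of variables $x,y$ in $E$ with $x\sigma=y\sigma$. The shadows before them are $(p(x)\sigma)^\circ$ and $(p(y)\sigma)^\circ$. If $x=y$, these are equal. Otherwise $\{x,y\}=\{u_i,v_i\}$ for some $i$. The two shadows are then the first $i-1$ entries of the two sides of (1), so again they are equal. ∎

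**Lemma 2 (finiteness).** *Over any finite signature there are only finitely many path clauses up to $\sim$.*

*Proof.* We prove this for clauses with at most $m$ variables in each literal, by induction on $m$, for all signatures at once. The lemma is the case where $m$ is the maximal arity. For $m=0$, there are only finitely many ground clauses.

Let $m>0$. Group the non-ground literals of a clause by their leftmost variable. By (P), two literals that share a variable have the same leftmost variable, so different groups share no variable. Substitutions on different groups can therefore be combined. It follows that the class of a clause is determined by its ground literals and the *set* of classes of its groups.

It remains to show that groups fall into finitely many classes. Fix a new constant $e$. For a group $G$, let $G^e$ result from replacing its leftmost variable by $e$. This is a path clause with at most $m-1$ variables in each literal. By induction, the clauses $G^e$ fall into finitely many classes.

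Finally, $G^e\sim H^e$ implies $G\sim H$. Indeed, suppose $G^e\theta\subseteq H^e$, and let $x,y$ be the leftmost variables of $G,H$. Send $x$ to $y$, and on the other variables follow $\theta$, reading $e$ as $y$. This maps $G$ into $H$. The other direction is symmetric. ∎

The proof gives a bound. Let $n$ be the maximal arity, and let $\ell$ count the ground literals, including constraints, after adding $n$ new constants. We may take $F=F_n$, where

$$F_0=2^{\ell},\qquad F_m=2^{\ell+F_{m-1}}.$$

**Proof of Theorem 1(a) and (b).** Part (a) follows from the two lemmas, since simplifying and purging only delete clauses or pass to subclauses.

Once a clause is added, its whole class is redundant. Additions and simplifications keep it redundant. So a purge-free stretch makes at most $F$ additions. Every simplification reduces the total size of the set, so the stretch is finite. An infinite run therefore purges infinitely often, and by (a) it purges some class infinitely often. ∎

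For (c) we need the correctness of saturation, which does not depend on (P). The argument is Robinson's completeness proof for positive resolution [6].

**Lemma 3 (standard).** *If $S$ is saturated and $M$ is its $\bar X$-free part, then $M\equiv\exists\bar X\,S$.*

*Proof.* Clearly $\exists\bar X\,S$ implies $M$. Conversely, let $\mathfrak A\models M$. Take a clause of $S$ and an assignment in $\mathfrak A$ that falsifies all its literals other than the $\bar X$-literals. The $\bar X$-literals then give a propositional clause over the atoms $X(\bar a)$, with $\bar a$ in $\mathfrak A$. Call this an *instance*. We must satisfy all instances. None is empty, because $\mathfrak A\models M$.

Call an instance *positive* if it has no negative literal. Instances are finite, so Zorn's lemma gives a minimal set $T$ of atoms meeting every positive instance. Make exactly the atoms in $T$ true.

Suppose some instance is false, and choose a false instance $J$ with the fewest negative literals. It is not positive, so it contains $\neg q$ for some $q\in T$. By minimality of $T$, some positive instance $I$ has $I\cap T=\{q\}$.

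In the clause behind $I$, factor together the literals that give $q$. Do the same for $\neg q$ in the clause behind $J$. The two factors are distinct, since only the second has a negative $\bar X$-literal. Resolve them on these literals. All new constraints are false under the chosen assignments, so normalisation does not alter the instances. The resolvent thus has the instance

$$(I\setminus\{q\})\cup(J\setminus\{\neg q\}),$$

which is false and has fewer negative literals than $J$. In particular, the resolvent has no complementary literals. By saturation, some clause of $S$ subsumes it. That clause has an instance contained in the displayed one, contradicting the choice of $J$. ∎

**Proof of Theorem 1(c).** By (b), the run reaches a saturated set $S$. Additions and simplifications preserve logical equivalence, so $S\equiv N$. Now apply Lemma 3. ∎

## 4. Relation to the statement in [8]

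**The smaller class.** In Lemma 1, $\sigma$ moves no term to a different position, and each new constraint pairs terms of the same position. So L3 and L4 are preserved too. This gives the closure theorem of [8] for $BPL^{\not\approx}_{fcp}$ itself.

**Condensed clauses.** Finiteness is stated in [8] for condensed clauses, those that subsume no proper subclause of themselves. Suppose $C,D$ are condensed, $C\theta\subseteq D$ and $D\tau\subseteq C$. Then $C\theta\tau=C$ and $D\tau\theta=D$, so $\theta$ renames $C$ to $D$. Hence there are at most $F$ condensed path clauses up to renaming.

**Early purging.** SCAN usually interleaves purges with inferences. Any purges that preserve $\exists\bar X\,S$ may be interleaved with the run in (c), provided no class is purged twice before the final step. By (b) and Lemma 3, the run still halts with a correct answer.

Some restriction on repetition is necessary. It is implicit in [8], where termination is inferred from the finiteness of saturated sets. Consider eliminating $X$ and $Y$ from

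$$X(x)\lor P(x),\qquad \neg X(x)\lor Y(x),\qquad \neg Y(x)\lor X(x).$$

Resolving upon $X(x)$ in the first clause and then purging that clause replaces it by $Y(x)\lor P(x)$. Treating the new clause in the same way restores the original set. These choices can be repeated forever.

**Normalisation.** The convention that clauses are normalised must also apply to the input. The clauses

$$X(a),\qquad \neg X(b),\qquad \neg X(x)\lor\neg R(x,y)\lor\neg R(x',y')\lor X(x')\lor y\not\approx y'$$

satisfy L1–L4, but the third is not normalised. With $X$ existentially quantified, they say that $b$ cannot be reached from $a$ by steps between elements with a common $R$-successor. By compactness, this has no first-order equivalent.

## 5. The companion results

Nothing in this section is needed for Theorem 1.

### Constant Skolemisation

*Ordered formulas* of level $i$ are Boolean combinations, using $\neg,\land,\lor$, of atoms $P(x_1,\dots,x_i)$ and of formulas $\exists x_{i+1}\gamma$ and $\forall x_{i+1}\gamma$, where $\gamma$ is ordered of level $i+1$. Ordered sentences have level $0$.

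The *constant Skolemisation* $\mathrm{CSk}(\varphi)$ removes each positive existential and each negative universal quantifier, replacing its variable by a new constant. Rename the bound variables apart. The arguments of each atom then list the variables or constants of the quantifiers originally above it, in order. So the clauses of $\mathrm{CSk}(\varphi)$ lie in $BPL$, and Theorem 1 applies to them.

The next theorem is proved in [8] by inflating a model and constructing a bisimulation from a sequence of bijections. One surjection suffices. The construction is in the spirit of the functional semantics of [5].

**Theorem 2** (Schmidt–Yin). *For ordered sentences $\varphi,\psi$, we have $\varphi\models\psi$ if and only if $\mathrm{CSk}(\varphi)\models\psi$.*

*Proof.* Constant Skolemisation commutes with pushing negations inward, so assume $\varphi$ is in negation normal form. By monotonicity, $\mathrm{CSk}(\varphi)\models\varphi$. This gives one direction.

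For the other, suppose $\mathrm{CSk}(\varphi)\models\psi$ and $\mathfrak A\models\varphi$. Let $B$ be the disjoint union of the domain $A$ and the set of new constants. Define a length-preserving map $h:B^*\to A^*$ by $h(\varepsilon)=\varepsilon$ and $h(\bar b\,b)=h(\bar b)\,a$, where $a$ is chosen as follows.

- If $b\in A$, take $a=b$.
- If $b$ is the constant for $\exists x_{i+1}\gamma$, where $i=|\bar b|$, and this formula holds at $h(\bar b)$, take $a$ to be a witness.
- Otherwise take any $a\in A$.

Let $\mathfrak B$ have domain $B$, with $P^{\mathfrak B}=h^{-1}(P^{\mathfrak A})$ and each new constant naming itself. The map $h$ sends the one-element extensions of $\bar b$ *onto* those of $h(\bar b)$. Induction on ordered formulas $\chi$ therefore gives

$$\mathfrak B\models\chi[\bar b]\iff\mathfrak A\models\chi[h(\bar b)]. \tag{2}$$

In particular, $\mathfrak B\models\varphi$. By (2) and the choice of witnesses, each subformula $\exists x_{i+1}\gamma$ of $\varphi$, with constant $c$, is equivalent in $\mathfrak B$ to $\gamma(x_{i+1}/c)$ under every assignment. Making these replacements from the outside in gives $\mathfrak B\models\mathrm{CSk}(\varphi)$. Hence $\mathfrak B\models\psi$, and (2) gives $\mathfrak A\models\psi$. ∎

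### Uniform interpolants

The extraction of interpolants in [8] now works without fixed constant positions.

**Corollary.** *Let $N\subseteq BPL$ be finite, and let $M'$ be the constraint-free part of the set $M$ in Theorem 1(c). Then $M'\subseteq BPL$, and $N$ and $M'$ have the same equality-free, $\bar X$-free consequences.*

*Proof.* A constraint between distinct constants survives every inference and condensation. So the clauses of $M'$ are derived using only inferences with $\bar u\sigma=\bar v\sigma$. For these, the proof of Lemma 1 works with actual prefixes in place of shadows. Hence $M'\subseteq BPL$.

By Theorem 1(c), $N$ and $M$ have the same $\bar X$-free consequences. Given a model of $M'$, duplicate elements until distinct constants have distinct values, as in [8]. This changes the truth value of no equality-free sentence, and it makes all constraints true, so it yields a model of $M$. Thus $M$ and its subset $M'$ have the same equality-free consequences. ∎

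## References

1. F. Achammer, S. Hetzl and R. A. Schmidt. Computing witnesses using the SCAN algorithm. arXiv:2604.27939, 2026.
2. D. M. Gabbay and H. J. Ohlbach. Quantifier elimination in second-order predicate logic. *South African Computer Journal* 7 (1992), 35–43.
3. J. Nešetřil and P. Ossona de Mendez. Tree-depth, subgraph coloring and homomorphism bounds. *European Journal of Combinatorics* 27 (2006), 1022–1041.
4. H. J. Ohlbach. A resolution calculus for modal logics. *CADE-9*, LNCS 310 (1988), 500–516.
5. H. J. Ohlbach and R. A. Schmidt. Functional translation and second-order frame properties of modal logics. *Journal of Logic and Computation* 7 (1997), 581–603.
6. J. A. Robinson. Automatic deduction with hyper-resolution. *International Journal of Computer Mathematics* 1 (1965), 227–234.
7. R. A. Schmidt. Decidability by resolution for propositional modal logics. *Journal of Automated Reasoning* 22 (1999), 379–396.
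8. R. A. Schmidt and H. Yin. Second-order quantifier elimination and uniform interpolation for basic path logic and the ordered fragment. arXiv preprint, July 2026.
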